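# Short proofs of Audibert's aggregation bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Audibert's *Fast learning rates in statistical inference through aggregation* is an oracle inequality for the SeqRand algorithm. We prove it in full generality from the algorithm's update rule and one use of $\log x\le x-1$. We also give a short proof of the companion Assouad-type lower bounds, and sharpen three of their four explicit forms. No lemma of the original paper is used.

## 1. The main theorem

Let $Z,Z_1,Z_2,\dots$ be independent with law $P$. Let $\mathcal G$ be a reference set inside a space $\bar{\mathcal G}$ of prediction functions. Fix a prior $\pi$ on $\mathcal G$, a number $\lambda>0$, a real-valued loss $L(z,g)$, and a real-valued function $\delta(z,g,g')$. Put
$$R(g)=\mathbb E L(Z,g),\qquad \Delta(g,g')=\mathbb E\,\delta(Z,g,g'),$$
$$D(z,g,g')=\lambda\,[L(z,g')-L(z,g)-\delta(z,g,g')].$$

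The hypothesis is the **variance inequality**: for every probability $\nu$ on $\mathcal G$ there is a probability $\hat\pi(\nu)$ on $\bar{\mathcal G}$ such that
$$\mathbb E_{(Z,g')\sim P\otimes\hat\pi(\nu)}\ \log\int e^{D(Z,g,g')}\,\nu(dg)\le 0. \tag{V}$$
Audibert assumes this for all $P$ in a class, with the same map $\hat\pi$. We fix any such $P$.

**SeqRand** starts from $S_0=0$. For $i=0,1,\dots$ it sets
$$\pi_i\propto e^{-\lambda S_i}\pi,\qquad \hat g_i\sim\hat\pi(\pi_i),\qquad S_{i+1}(g)=S_i(g)+L(Z_{i+1},g)+\delta(Z_{i+1},g,\hat g_i).$$
After $n$ observations it outputs $\hat g$, drawn uniformly from $\hat g_0,\dots,\hat g_n$. Write
$$\mathcal E=\mathbb E R(\hat g),\qquad H(g)=R(g)+\mathbb E\,\Delta(g,\hat g),$$
and let $K$ denote Kullback–Leibler divergence. As in [1], all maps are measurable, and the expectations in the statement are assumed to be well defined. They may be infinite.

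**Theorem 1** (Audibert [1, Theorem 3.1]). *Under (V), every probability $\rho$ on $\mathcal G$ satisfies*
$$\mathcal E\le\int H\,d\rho+\frac{K(\rho,\pi)}{\lambda(n+1)}. \tag{1}$$
*In particular, if $\mathcal G$ is finite, $\pi$ is uniform and $\delta\equiv0$, then*
$$\mathcal E\le\min_{\mathcal G}R+\frac{\log|\mathcal G|}{\lambda(n+1)}.$$

## 2. Previous proofs and what is new

**The published proof** [1] telescopes log-partition functions, following Barron [2] and Vovk [3]. It then proves a lemma that moves the sample expectation inside a log-partition function, using the entropy duality formula twice. A third use of duality gives (1).

**The shortest other route I know** goes through online learning and has two stages.

1. Prove a regret bound against $\rho$ on each sample path. Mourtada and Maillard [4, (10)–(11)] do this in a few lines for finitely many experts and exp-concave losses. They telescope log-weights, average over $\rho$, and discard the divergence from $\rho$ to the last posterior. For general priors see [5, Lemma 1], and for exact pathwise identities see [6].
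2. Convert regret to risk by taking expectations and exchanging them with the integral over $\rho$. For finite classes under stochastic mixability, a special case of (V), see [7, Proposition 4.5 and §4.2.4].

The recent leave-one-out argument of [8] treats a different estimator, with bounded, Lipschitz, strongly convex losses. It does not give Theorem 1.

**The proof below** fixes one function $g$ and takes the expectation of its normalized log-weight *before* introducing $\rho$. This has three effects.

- No duality formula, concavity lemma or intermediate regret bound is needed. No divergence to a random posterior appears.
- The sample expectation is exchanged with an integral over $\mathcal G$ only for a probability density. Unbounded losses and uncountable classes therefore need no signed Fubini argument over $\mathcal G$.
- The argument gives a pointwise oracle inequality, (5) below, which implies (1).

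The log-weight identity itself is standard and appears in [4]. My contribution is the order of the argument. It removes all the auxiliary machinery of the published proof. The saving over the online route, which is already short, is more modest.

Section 4 treats the other half of [1], the general lower bounds, where the original proofs run to several pages.

## 3. Proof of Theorem 1

Let $N=n+1$, $f_i=d\pi_i/d\pi$ and $D_i(g)=D(Z_{i+1},g,\hat g_i)$. The update rule reads
$$f_0=1,\qquad f_{i+1}(g)=f_i(g)\,\frac{e^{D_i(g)}}{\int e^{D_i}\,d\pi_i}, \tag{2}$$
because the factor $e^{\lambda L(Z_{i+1},\hat g_i)}$ cancels in the fraction.

Given the past $(Z_1,\dots,Z_i,\hat g_0,\dots,\hat g_{i-1})$, the pair $(Z_{i+1},\hat g_i)$ has law $P\otimes\hat\pi(\pi_i)$. So (V) says that the logarithm of the denominator in (2) has conditional mean at most $0$. Fix $g$, take expected logarithms in (2), and sum over $i$:
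$$\mathbb E\log f_N(g)\ \ge\ \sum_{i=0}^n\mathbb E D_i(g)=\lambda N\,\big(\mathcal E-H(g)\big). \tag{3}$$

Let $r=d\rho/d\pi$. Applying $\log x\le x-1$ to $x=f_N(g)/r(g)$ gives
$$\lambda N\,\big(\mathcal E-H(g)\big)\ \le\ \log r(g)+\frac{\mathbb E f_N(g)}{r(g)}-1. \tag{4}$$
Integrate against $\rho$. The first term on the right gives $K(\rho,\pi)$, and the second gives at most $\mathbb E\int f_N\,d\pi=1$. This is (1). For the finite case, take $\rho$ to be the point mass at a minimizer of $R$. ∎

**Infinite values.** No further integrability assumption is hidden here. The denominator in (2) is positive, and it is almost surely finite by (V). There is nothing to prove unless $\mathcal E>-\infty$, $K(\rho,\pi)<\infty$ and $\int H\,d\rho<\infty$.

In that case $r$ exists, and $\rho$-almost every $g$ satisfies $0<r(g)<\infty$, $H(g)<\infty$ and $\mathbb E f_i(g)<\infty$ for all $i$. The last property holds because $\int\mathbb E f_i\,d\pi=1$. For such $g$, the negative part of $D_i(g)$ is integrable, and so is the positive part of $\log f_i(g)\le f_i(g)$. The inequality
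$$\mathbb E[\log f_{i+1}(g)\mid\text{past}]\ge\log f_i(g)+\mathbb E[D_i(g)\mid\text{past}]$$
then shows by induction that every term in (3) is finite.

**A pointwise form.** Inequality (4) holds with any positive number in place of $r(g)$. Choosing $\mathbb E f_N(g)$ gives, for $\pi$-almost every $g$,
$$\mathcal E\le H(g)+\frac{\log\mathbb E f_N(g)}{\lambda(n+1)}. \tag{5}$$
Thus $H(g)$ can lie below $\mathcal E$ only where the mean posterior density is exponentially large. Theorem 1 holds because that density integrates to one.

## 4. The companion lower bounds

### 4.1 Statement

Now let $Z=(X,Y)$ and $L(Z,g)=\ell(Y,g(X))$. A *hypercube* [1, §8] is a family $(P_\sigma)_{\sigma\in\{-,+\}^m}$ with the following properties.

- All its members have the same input law. The input space is partitioned into cells $\mathcal X_0,\dots,\mathcal X_m$, and each cell with $j\ge1$ has mass $w>0$.
- Given $X=x\in\mathcal X_j$ with $j\ge1$, the label is $h_1(x)$ with probability $p_{\sigma_j}(x)$, and $h_2(x)\ne h_1(x)$ otherwise. On $\mathcal X_0$ the label law does not depend on $\sigma$.
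- The law of $(p_+,p_-,h_1,h_2)(X)$ given $X\in\mathcal X_j$ is the same for all $j\ge1$.

Write $\mathbb E_1$ for expectation over $X$ given $X\in\mathcal X_1$, and abbreviate $p_\pm(x)$ to $p_\pm$. Define
$$\phi_x(p)=\inf_y\,\big[p\,\ell(h_1(x),y)+(1-p)\,\ell(h_2(x),y)\big],$$
$$\psi_x(a)=\phi_x\big(ap_++(1-a)p_-\big)-a\phi_x(p_+)-(1-a)\phi_x(p_-),\qquad \Psi(a)=\mathbb E_1\psi_X(a).$$
As in [1], $\phi_x$ is finite and the Bayes risk $R^*_\sigma$ is computed by pointwise minimization. Being an infimum of affine functions, $\phi_x$ is concave. Hence $\Psi$ is concave, with $\Psi(0)=\Psi(1)=0$. Put
$$d_{\rm I}=\Psi(\tfrac12),\qquad d'=\mathbb E_1(p_+-p_-)^2,\qquad d=\mathbb E_1\Big(\sqrt{p_+(1-p_-)}-\sqrt{(1-p_+)p_-}\Big)^2.$$

Take two laws with the given input law, with label parameters $p_+$ and $p_-$ respectively on $\mathcal X_1$, and agreeing elsewhere. Let $q_\pm$ be densities of their $n$-fold products with respect to a common measure. Audibert's similarity is
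$$\mathcal S=mw\int\frac{q_++q_-}{2}\ \Psi\Big(\frac{q_+}{q_++q_-}\Big).$$

**Theorem 2.** *Let $\beta=(1-wd)^n$, and let $\xi$ be standard normal.*

**(a)** *Every estimator, possibly randomized, satisfies $\max_\sigma\{\mathbb E R_\sigma(\hat g)-R^*_\sigma\}\ge\mathcal S$.*

**(b)** *$\mathcal S\ge mw\,d_{\rm I}\,\big(1-\sqrt{1-\beta}\big)$.*

**(c)** *If $p_+\equiv1$ and $p_-\equiv0$, then $\mathcal S=mw\,d_{\rm I}\,(1-w)^n$.*

**(d)** *If $\phi_x''\le-\zeta<0$ between $p_-(x)$ and $p_+(x)$ for all $x\in\mathcal X_1$, then $\mathcal S\ge mw\,\zeta d'\beta/8$.*

**(e)** *If $p_\pm$ are constant, $p_++p_-=1$ and $d<1$, then*
$$\mathcal S\ge mw\,d_{\rm I}\left\{\mathbb P\Big(\xi^2>\frac{nwd}{1-d}\Big)-\frac{\sqrt d}{3}\right\}.$$

Parts (a) and (c) are Audibert's. Parts (b), (d) and (e) sharpen his bounds, as §4.3 verifies.

His proofs use a calculus of $f$-similarities, a binomial decomposition, separate tensorization arguments, Slud's inequality and Stirling's formula. Here one posterior-variance estimate gives both (b) and (d), and the law of a sample median gives (e).

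Averaging over the cube is Assouad's idea [9], and conditional Hellinger affinities already occur in [1]. For the 0–1 loss, Kontorovich and Pinelis [10] determine the exact minimax risk by a Bayesian analysis of majority votes. The reduction to odd sample sizes used in (e) is also present in their work.

### 4.2 Proof

**(a)** Draw $\sigma$ uniformly. Then draw the sample and a test pair $(X,Y)$ from $P_\sigma$. Let $\alpha_j=\mathbb P(\sigma_j=+\mid\text{sample})$. The test input $X$ is independent of $\sigma$ and the sample.

Condition on the sample and on $X=x\in\mathcal X_j$, with $j\ge1$. Then $Y=h_1(x)$ with probability $\alpha_jp_++(1-\alpha_j)p_-$, so any prediction has expected loss at least $\phi_x$ of this number. The Bayes predictor, which knows $\sigma$, has expected loss $\alpha_j\phi_x(p_+)+(1-\alpha_j)\phi_x(p_-)$. The excess is therefore at least $\psi_x(\alpha_j)$. On $\mathcal X_0$ the excess is nonnegative. Hence the average excess risk is at least $\sum_{j=1}^m w\,\mathbb E\Psi(\alpha_j)$.

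The likelihood factorizes over cells, so $\alpha_j$ depends only on the observations in $\mathcal X_j$. All the $\alpha_j$ thus have the law of $\alpha:=\alpha_1$. This is the law of $q_+/(q_++q_-)$ under the density $(q_++q_-)/2$. The lower bound is therefore
$$mw\,\mathbb E\Psi(\alpha)=\mathcal S. \tag{6}$$

**The posterior-variance estimate.** We claim that
$$\mathbb E[4\alpha(1-\alpha)]\ge\beta. \tag{7}$$
Condition on the training inputs. Let $A_\pm(b)$ be the probability of the vector $b$ of labels in $\mathcal X_1$ when $\sigma_1=\pm$. Then $b$ has probability $(A_++A_-)/2$, and $\alpha=A_+/(A_++A_-)$. So
$$\mathbb E\big[2\sqrt{\alpha(1-\alpha)}\ \big|\ \text{inputs}\big]=\sum_b\sqrt{A_+(b)A_-(b)}=\prod_{i:\,X_i\in\mathcal X_1}\kappa(X_i),$$
where $\kappa=\sqrt{p_+p_-}+\sqrt{(1-p_+)(1-p_-)}$. Expanding squares shows that $\mathbb E_1\kappa^2=1-d$. By conditional Jensen and independence of the inputs,
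$$\mathbb E[4\alpha(1-\alpha)]\ge\mathbb E\prod_{i:\,X_i\in\mathcal X_1}\kappa(X_i)^2=\big(1-w+w(1-d)\big)^n=\beta.$$

**(b)** Concavity gives
$$\Psi(a)\ge d_{\rm I}\,(1-|2a-1|). \tag{8}$$
Since $(2\alpha-1)^2=1-4\alpha(1-\alpha)$, Cauchy–Schwarz and (7) give $\mathbb E|2\alpha-1|\le\sqrt{1-\beta}$. Now use (6).

**(c)** Here $\alpha=1/2$ if no training input falls in $\mathcal X_1$, and $\alpha\in\{0,1\}$ otherwise. Use (6).

**(d)** The function $\psi_x(a)-\frac\zeta2(p_+-p_-)^2a(1-a)$ is concave and vanishes at $0$ and $1$, so it is nonnegative. Hence $\Psi(a)\ge\frac{\zeta d'}8\cdot4a(1-a)$. Use (6) and (7).

**(e)** By symmetry, assume $p_\pm=(1\pm\sqrt d)/2$. Put $c=d/(1-d)$ and $G(u)=\mathbb P(\xi^2\le u)$. The function $G$ is concave on $[0,\infty)$ because its derivative decreases.

Let $t_k$ be the mean of $|2\alpha-1|$ given that $k$ training inputs fall in $\mathcal X_1$. Then $t_0=0$, and $(1+t_k)/2$ is the success probability of the best guess of $\sigma_1$, which is a majority vote of the $k$ labels.

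For $k\ge1$, let $2s-1$ be the largest odd integer at most $k$. The majority of the first $2s-1$ labels is also optimal, since it agrees with the full majority whenever the latter is not tied.

Represent "vote $i$ is correct" as $\{U_i\le\sqrt d\}$, with $U_1,\dots,U_{2s-1}$ independent and uniform on $[-1,1]$. The majority is correct exactly when their median $V$ is at most $\sqrt d$. By symmetry, $t_k=\mathbb P(V^2\le d)$.

The density of $V$ is proportional to $(1-v^2)^{s-1}$, so $V^2$ has law $\mathrm{Beta}(\frac12,s)$. This is the law of $\xi^2/(\xi^2+Q)$, where $Q\sim\chi^2_{2s}$ is independent of $\xi$. Using concavity of $G$ and $2s\le k+1$,
$$t_k=\mathbb E\,G(cQ)\le G\big((k+1)c\big)\le G(kc)+G(2c)-G(c).$$
Bound the normal density on $[\sqrt c,\sqrt{2c}]$ by its value at $\sqrt c$, and use $ce^{-c}\le c/(1+c)=d$. This gives
$$G(2c)-G(c)\le(\sqrt2-1)\sqrt{2/\pi}\,\sqrt{ce^{-c}}\le\sqrt d/3.$$
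Thus $t_k\le G(kc)+\sqrt d/3$ for all $k\ge0$. The count $k$ has mean $nw$, so Jensen's inequality gives $\mathbb E|2\alpha-1|\le G(nwc)+\sqrt d/3$. Conclude by (6) and (8). ∎

### 4.3 Comparison with the original bounds

In place of $\beta$ in (b), [1] has $(1-d)^{nw}$ or $1-nwd$. Both are at most $\beta$, by Bernoulli's inequality.

In (e), the error term of [1] is $d^{1/4}$, which is at least $\sqrt d/3$.

Part (d) appears in [1] only for constant $p_\pm$ with $p_++p_-=1$, in which case $d'=d$. In place of $\beta$, it has the factor
$$1-\tfrac12\big[(u+v)^n-(u-v)^n\big],\qquad u=1-w+\frac{w}{\sqrt{1-d}}\ge1,\quad v=\frac{wd}{\sqrt{1-d}}\ge wd.$$
By the binomial theorem, this factor is at most $1-nu^{n-1}v\le1-nwd\le\beta$.

Theorems 1 and 2 can therefore replace the main upper bound and the general lower bounds of [1] wherever they are applied, with no loss in the constants.
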